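\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,mathtools,booktabs}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Groups with an abelian maximal subgroup]{Identification of $p$-groups with an abelian maximal subgroup by their modular group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Margolis and Sakurai solved the modular isomorphism problem for two-generated finite $2$-groups with dihedral central quotient. We solve it, over every field of characteristic $p$, for all finite $p$-groups with an abelian subgroup of index $p$. For odd $p$ the answer is positive. For $p=2$ the only exceptions are the known two-generated pairs and their direct products with an abelian group. Along the way we show that a finite abelian $p$-group with operators is determined by its modular group algebra with the induced operators.
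\end{abstract}

\maketitle

\section*{Introduction}

The \emph{modular isomorphism problem} asks to what extent a finite $p$-group can be recovered from its group algebra over a field of characteristic $p$; see \cite{Mar22} for its history. Garc\'{\i}a-Lucas, Margolis and del R\'{\i}o \cite{GLMdR22} found $2$-groups that cannot be recovered. Margolis and Sakurai \cite{MS25} then listed all such pairs among the two-generated $2$-groups with non-abelian dihedral central quotient. They are the groups
\begin{align*}
G_1(n,m,\ell)&=\langle\, x,y,z \mid x^{2^n}=z^{2^\ell}=1,\ y^{2^m}=1,\ [y,x]=z,\ z^x=z^y=z^{-1}\,\rangle,\\
G_2(n,m,\ell)&=\langle\, x,y,z \mid x^{2^n}=z^{2^\ell}=1,\ y^{2^m}=x^{2^m},\ [y,x]=z,\ z^x=z^y=z^{-1}\,\rangle
\end{align*}
with $n>m>\ell\ge2$. For odd primes the problem is open.

A $2$-group with dihedral central quotient has an abelian maximal subgroup. The aim of this article is to solve the problem under this assumption alone. There is no restriction on the prime, the number of generators, the nilpotency class, the derived subgroup or the field.

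\begin{main}\label{main:A}
Let $G$ and $H$ be finite $p$-groups and $\F$ a field of characteristic $p$. Suppose that $G$ has an abelian subgroup of index $p$. Then $\F G\cong\F H$ and $G\not\cong H$ hold together if and only if $p=2$ and, in some order, $G$ and $H$ are isomorphic to
\[
G_1(n,m,\ell)\times C\quad\text{and}\quad G_2(n,m,\ell)\times C
\]
for some finite abelian $2$-group $C$ and integers $n>m>\ell\ge2$.
\end{main}

Several parts of this class have been studied before. Over all fields, the answer is positive when the center has index $p^2$ \cite{Dre89}, and for $2$-groups with cyclic center and dihedral central quotient \cite{MSS23}. Over the prime field, it is positive for elementary abelian-by-cyclic groups \cite{Bag99}, for groups of maximal class and order at most $p^{p+1}$ with an abelian maximal subgroup \cite{BC88}, and for groups of odd order whose center has index $p^3$ \cite{BGL23}. Most $3$-groups of maximal class are treated in \cite{BK19}. Bagi\'nski and Zabielski \cite{BZ24} recover the isomorphism type of the abelian maximal subgroup when $G$ is two-generated and that subgroup is the centralizer of $G'/\Phi(G')$. The recent theorem of Tuzzolo \cite{Tuz26} for odd $p$ concerns groups whose Jennings series has length at most $p$, while this length is unbounded in our class.

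To recover $G$ we need the abelian maximal subgroup as a module, together with an extension class. The main tool for this is a strengthened form of the following statement, which extends the theorem of Deskins \cite{Des56} on abelian groups.

\begin{main}\label{main:B}
Let a finite group $K$ act on finite abelian $p$-groups $A$ and $B$, and let $\F$ be a field of characteristic $p$. If there is a $K$-equivariant algebra isomorphism $\F A\cong\F B$, then $A\cong B$ as $K$-modules.
\end{main}

We prove Theorem~\ref{main:B} in Section~\ref{sec:Operators} by means of a ``residue'' of units, defined with Witt vectors. Section~\ref{sec:NonCyclic} treats groups with non-cyclic derived subgroup. There we show that two gradings of the group algebra, coming from abelian maximal subgroups of two group bases, are conjugate modulo a small ideal. Section~\ref{sec:Cyclic} reduces the case of a dihedral central quotient to two-generated groups. Only at that last step do we invoke the theorem of \cite{MS25}, which also supplies the negative solutions in Theorem~\ref{main:A}.

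\section{Preliminaries}

Throughout, $G$ and $H$ are finite $p$-groups, $[g,h]=g^{-1}h^{-1}gh$, and $\Z(\cdot)$ denotes the center. For an abelian $p$-group $A$ we put $\Omega_j(A)=\{a\mid a^{p^j}=1\}$ and $\Omega(A)=\Omega_1(A)$. The augmentation of a group algebra is $\eps$, its kernel in $\F G$ is $\Delta(G)$, and $\tr(f)$ is the coefficient of the identity element in $f$. For a local algebra $S$ we write $V(S)=1+\rad S$.

If $\F G\cong\F H$ for some field $\F$, then the same holds for a finite field of the same characteristic \cite{GLdR24}. Hence, except in the proofs of the two main theorems, \emph{$\F$ is a finite field of characteristic $p$}. We may replace it by a finite extension at any time. When $\F G\cong\F H$, we identify both algebras with one algebra $\Lambda$.

We use the following standard facts, cf.\ \cite[Chapter III]{Seh78}. The span $[\Lambda,\Lambda]$ of the Lie commutators is killed by $\tr$, and the $p$th power map induces an additive map on $\Lambda/[\Lambda,\Lambda]$. The ideal generated by $[\Lambda,\Lambda]$ is $\Gamma=\Delta(G')\Lambda$, and
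\begin{equation}\label{eq:Gamma}
\F[G/G']\otimes G'/\Phi(G')\cong\Gamma/\Gamma^2,\qquad g\otimes z\mapsto g(z-1).
\end{equation}
We have $\Z(\Lambda)=\F\Z(G)\oplus(\Z(\Lambda)\cap[\Lambda,\Lambda])$, where the second summand is an ideal of $\Z(\Lambda)$, spanned by the non-central class sums. Consequently $\Lambda$ determines $|G'|$, $|\Z(G)|$, the minimal number of generators of $G'$ and the number of conjugacy classes of $G$. For abelian $A$ and $f\in\F A$ we have $f^{p^j}=0$ if and only if $f\in\Delta(\Omega_j(A))\F A$. Since $f^p$ is supported on $p$th powers,
\begin{equation}\label{eq:Trace}
f^p=0\iff\tr((af)^p)=0\ \text{ for all }a\in A.
\end{equation}

\begin{lem}\label{lem:Structure}
Let $G$ be non-abelian with an abelian subgroup $A$ of index $p$, and let $g\in G\smallsetminus A$. Then $a\mapsto[g,a]$ induces an isomorphism $A/\Z(G)\to G'$. The centralizer of $g$ is $\langle g\rangle\Z(G)$ and its conjugacy class is $gG'$. If $p=2$, then $g$ inverts $G'$. If $p$ is odd and $G'$ is cyclic, then $|G'|=p$.
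\end{lem}

\begin{proof}
The map is a homomorphism with kernel $\Z(G)$. Its image is normal in $G=\langle A,g\rangle$ with abelian quotient, so it is $G'$. This gives the first three claims. Since $g^p$ centralizes $A$, the norm $z\mapsto zz^g\dotsm z^{g^{p-1}}$ kills $G'$. This settles the case $p=2$. If $p$ is odd and $G'$ is cyclic of order $p^k$ with $k\ge2$, then $g$ acts by a power $1+cp^{k-1}$. The norm is then the $p$th power map, a contradiction.
\end{proof}

\begin{lem}\label{lem:Invariant}
If $G$ is non-abelian with an abelian subgroup of index $p$ and $\F G\cong\F H$, then $H$ has an abelian subgroup of index $p$.
\end{lem}

\begin{proof}
The non-linear irreducible complex characters of $G$ have degree $p$. As $H$ has the same order, the same number of linear characters and the same number of classes, this also holds for $H$. By \cite[Theorem 12.11]{Isa76}, either $H$ has an abelian subgroup of index $p$, or $|H:\Z(H)|=p^3$. Assume the latter. Then $|H'|=|G'|=|A:\Z(G)|=p^2$.

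If $H'$ is not central, then its centralizer has index $p$ in $H$. It contains $H'\Z(H)$ as a central subgroup of index at most $p$, so it is abelian. If some $h\Z(H)$ has order $p^2$, take $\langle h\rangle\Z(H)$. In the remaining case $H/\Z(H)$ is elementary abelian of rank three, and the commutator map $\bigwedge^2(H/\Z(H))\to H'$ has a non-trivial kernel. All elements of this exterior square are decomposable. So there are two commuting elements that are independent modulo $\Z(H)$, and with $\Z(H)$ they generate the required subgroup.
\end{proof}

The next argument is due to Lov\'asz \cite{Lov67}; counting homomorphisms was applied to group algebras in \cite{Sak20}. Fix a finite group $K$. A \emph{marked algebra} $(S,T)$ is a finite $\F$-algebra $S$ with an action of $K$ and a $K$-stable subspace $T$. Morphisms are equivariant algebra homomorphisms that carry marked subspace into marked subspace. The image of a morphism $f$ defined on $(S,T)$ is $(f(S),f(T))$.

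\begin{lem}\label{lem:Lovasz}
Let $\mathcal C$ be a class of marked algebras containing the images of all morphisms between its members. If $X,Y\in\mathcal C$ have the same number of morphisms to each member of $\mathcal C$, then $X\cong Y$.
\end{lem}

\begin{proof}
Sort the morphisms to $(S,T)$ by their images. Induction on $|S|+|T|$ shows that $X$ and $Y$ have the same number of morphisms with image $(S,T)$. So each of $X$ and $Y$ is an image of the other, and both are finite.
\end{proof}

Cancellation of abelian direct factors is due to Garc\'{\i}a-Lucas \cite{GL22} over the prime field and to Sakurai \cite{Sak26} in general. We include a proof of the case we need.

\begin{lem}\label{lem:Cancel}
If $C$ is an abelian $p$-group and $\F[G\times C]\cong\F[H\times C]$, then $\F G\cong\F H$.
\end{lem}

\begin{proof}
Take $K=1$, and let $\mathcal C$ consist of the pairs $(S,T)$ with $T$ a central subalgebra. Mark each group algebra by its center. A morphism $\F[G\times C]\to(S,T)$ is the same as a morphism $\F G\to(S,T)$ together with an algebra homomorphism $\F C\to T$. There is at least one of the latter, so we can divide by their number and apply Lemma~\ref{lem:Lovasz}.
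\end{proof}

\section{Abelian groups with operators}\label{sec:Operators}

In this section $A$ and $B$ are finite abelian $p$-groups with an action of a finite group $K$. Put
\[
\fk_A=\Delta(\Omega(A))\F A=\{f\in\F A\mid f^p=0\},\qquad S_A=\F A/\fk_A^2,
\]
and mark $S_A$ by $\fk_A/\fk_A^2$. We prove that this marked algebra already determines the module $A$.

\subsection{The residue of a unit}
Let $W$ be the ring of Witt vectors of $\F$. It is a free $\mathbb Z_p$-module of finite rank with $W/pW=\F$. The next construction lifts a unit and takes its logarithmic derivative, a device familiar from the de Rham--Witt complex \cite{Ill79}.

\begin{prop}\label{prop:Residue}
There is an $\operatorname{Aut}(A)$-equivariant homomorphism $\rho\colon V(\F A)\to W\otimes A$ with the following properties.
\begin{enumerate}
\item $\rho(a)=1\otimes a$ for $a\in A$.
\item $\rho$ vanishes on $1+\fk_A^2$, so it is defined on $V(S_A)$.
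\item Let $A$ have exponent $p^n>1$, and let $\chi\colon A\to\F_p$ be a homomorphism vanishing on $\Omega_{n-1}(A)$. Then the induced map $\chi\colon W\otimes A\to\F$ satisfies
\[
\chi(\rho(u))=\Bigl(\sum\nolimits_a u_a\chi(a)\Bigr)^{p^n}\qquad\text{for }u=\sum\nolimits_a u_aa\in V(\F A).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $d\colon WA\to WA\otimes A$ be the $W$-linear derivation with $da=a\otimes a$. The map $\tr\otimes1\colon WA\otimes A\to W\otimes A$ kills the image of $d$, whose elements we call \emph{exact}. For a lift $\tilde u\in WA$ of $u$, necessarily a unit, set
\[
\rho(u)=(\tr\otimes1)(\tilde u^{-1}d\tilde u).
\]
If $\eta\in WA$ is nilpotent modulo $p$, then
\begin{equation}\label{eq:Dlog}
(1+\eta)^{-1}d(1+\eta)=\sum_{k\ge1}(-1)^{k-1}\eta^{k-1}d\eta,
\end{equation}
a finite sum because $A$ is finite. For $\eta=pf$ the term $\eta^{k-1}d\eta=(p^k/k)\,d(f^k)$ is exact, as $p^k/k\in\mathbb Z_p$. Hence $\rho(u)$ does not depend on the lift. Clearly $\rho$ is an equivariant homomorphism satisfying (1).

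(2) The group $1+\fk_A^2$ is the product of the groups $1+\nu\F A$, where $\nu=(z_1-1)(z_2-1)$ and $z_1,z_2\in\Omega(A)$. So it suffices to show that all terms of \eqref{eq:Dlog} are exact for $\eta=f\nu$ with $f\in WA$. If $p\nmid k$, then $\eta^{k-1}d\eta=d(\eta^k/k)$. Let $p\mid k$. We have
\[
\eta^{k-1}d\eta=f^k\nu^{k-1}d\nu+\nu^kf^{k-1}df.
\]
Since $(z_i-1)^p\in p\mathbb Z\Omega(A)$ and $p\,dz_i=0$, the first summand is zero. Moreover $\nu^k$ is divisible by $p^{2k/p}$, and $2k/p$ exceeds the $p$-adic valuation of $k$. So $\nu^k=pk\mu$ with $\mu\in\mathbb Z_p\Omega(A)$. As $p\,d\mu=0$, the second summand equals $p\mu\,d(f^k)=d(p\mu f^k)$.

(3) Let $\partial$ be the derivation of $\F A$ with $\partial a=\chi(a)a$, and put $\omega=u^{-1}\partial(u)=\sum_a\omega_aa$. Then $\chi(\rho(u))=\omega_1$. The operator $\partial+\omega$ is conjugate to $\partial$ by multiplication with $u$, so it equals its own $p$th power. Jacobson's formula $(\partial+\omega)^p=\partial^p+\omega^p+\partial^{p-1}(\omega)$ therefore gives Cartier's identity
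\[
\omega^p=\omega-\partial^{p-1}(\omega)=\sum_{a\in\ker\chi}\omega_aa.
\]
Put $s_j=\sum_{a\in\Omega_j(A)}\omega_a$. For $j<n$ we have $\Omega_j(A)\le\ker\chi$, and summing the coefficients over $\Omega_j(A)$ yields $s_{j+1}^p=s_j$. Hence $\omega_1=s_0=s_n^{p^n}$, and $s_n=\eps(\omega)=\sum_au_a\chi(a)$.
\end{proof}

\subsection{Recovering the module}

\begin{prop}\label{prop:Rigid}
Suppose that $\varphi\colon S_B\to S_A$ and $\psi\colon S_A\to S_B$ are morphisms of marked algebras that are surjective on the algebras. Then $A\cong B$ as $K$-modules.
\end{prop}

\begin{proof}
By finiteness $\varphi$ and $\psi$ are isomorphisms of marked algebras. We use induction on $|A|$. As $\fk_A^2\subseteq\Delta(A)^2$, we may assume that $A$ and $B$ are both non-trivial. Let $p^n$ be the exponent of $A$, and set $T(A)=\F\otimes(A/\Omega_{n-1}(A))$. Let $\varphi_*\colon W\otimes B\to W\otimes A$ be the $W$-linear extension of $b\mapsto\rho(\varphi(b))$, and define $\psi_*$ likewise. Both maps are equivariant.

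We claim that $\varphi_*$ followed by the projection to $T(A)$ is surjective. Let $\chi_1,\dotsc,\chi_r$ be a basis of $\operatorname{Hom}(A/\Omega_{n-1}(A),\F_p)$. The functionals $\lambda_i(u)=\sum_au_a\chi_i(a)$ vanish on $\Delta(A)^2$, so they are linearly independent functionals on $S_A$. Suppose that $\sum_ic_i^{p^n}\chi_i$, with $c_i\in\F$, kills the image of $\varphi_*$. By Proposition~\ref{prop:Residue}(3), the functional $\sum_ic_i\lambda_i$ kills $\varphi(B)$, which spans $S_A$. So all $c_i$ vanish. Since $\F$ is perfect, the claim follows.

Thus $B$ has exponent at least $p^n$, and by symmetry exactly $p^n$. Now $\varphi_*\psi_*$ induces a surjective endomorphism of $T(A)\ne0$, so it is not nilpotent. By Fitting's lemma, $W\otimes A$ and $W\otimes B$ have a common non-zero direct summand. As $\mathbb Z_pK$-modules they are direct sums of copies of $A$ and of $B$. The Krull--Schmidt theorem now gives decompositions $A\cong M\times A_1$ and $B\cong M\times B_1$ of $K$-modules with $M\ne1$.

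Let $\mathcal C$ consist of the marked algebras $(S,T)$ in which $S$ is commutative and local with residue field $\F$, and $T$ is an ideal with $T^2=0$. The morphisms $S_A\to(S,T)$ correspond to the $K$-homomorphisms $A\to V(S)$ that map $\Omega(A)$ into $1+T$. Their number is positive and multiplicative in $A$. Hence $S_{A_1}$ and $S_{B_1}$ have equally many morphisms to each member of $\mathcal C$. They are isomorphic by Lemma~\ref{lem:Lovasz}, and $A_1\cong B_1$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:B}]
The existence of an equivariant isomorphism is expressed by polynomial equations over $\F_p$. By the Nullstellensatz we may assume that $\F$ is finite. Every isomorphism maps $\fk_A$ onto $\fk_B$, so Proposition~\ref{prop:Rigid} applies.
\end{proof}

We also have to keep track of an extension class. Let $N$ denote the norm of $K$ on any $K$-module.

\begin{prop}\label{prop:Class}
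In the situation of Proposition~\ref{prop:Rigid}, let $\alpha\in A$ and $\beta\in B$ be fixed by $K$. Suppose that $\varphi(\beta)\in\alpha N(V(S_A))$ and $\psi(\alpha)\in\beta N(V(S_B))$. Then some $K$-isomorphism $B\to A$ maps $\beta$ into $\alpha N(A)$.
\end{prop}

\begin{proof}
Compose $\rho\circ\varphi$ with the map $W\otimes A\to A$ induced by a $\mathbb Z_p$-linear map $W\to\mathbb Z_p$ fixing $1$. This gives a $K$-homomorphism $f\colon B\to A$ with $f(\beta)\in\alpha N(A)$. In the same way we get $g\colon A\to B$ with $g(\alpha)\in\beta N(B)$.

Identify $B$ with $A$ by Proposition~\ref{prop:Rigid}. The finite ring $E=\operatorname{End}_K(A)$ acts on $A^K/N(A)$, where $f\beta=\alpha$ and $(1-gf)\beta=0$ in additive notation. Since $Ef+E(1-gf)=E$, Bass' theorem on semilocal rings \cite[(20.9)]{Lam01} provides a unit of $E$ of the form $f+h(1-gf)$. It maps the class of $\beta$ to that of $\alpha$.
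\end{proof}

\section{Non-cyclic derived subgroup}\label{sec:NonCyclic}

This section is devoted to the following theorem.

\begin{thm}\label{thm:NonCyclic}
Suppose that $G$ has an abelian subgroup $A$ of index $p$ and that $G'$ is not cyclic. If $\F G\cong\F H$, then $G\cong H$.
\end{thm}

Let $\Lambda=\F G=\F H$. By Lemma~\ref{lem:Invariant}, $H$ has an abelian subgroup $B$ of index $p$. Fix $x\in G\smallsetminus A$ and $y\in H\smallsetminus B$. Put $R=\F A$ and $\tilde R=\F B$, with automorphisms $\sigma(f)=xfx^{-1}$ and $\tau(f)=yfy^{-1}$ respectively. We have two gradings by $\mathbb Z/p\mathbb Z$,
\[
\Lambda=\bigoplus\nolimits_jRx^j=\bigoplus\nolimits_j\tilde Ry^j.
\]
The word \emph{degree} refers to the first one. Let $\theta$ and $\tilde\theta$ be the derivations that multiply $Rx^j$ and $\tilde Ry^j$, respectively, by $j$. The ideal $I=\Delta(G')R$ of $R$ is generated by $(\sigma-1)R$. By Lemma~\ref{lem:Structure},
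\begin{equation}\label{eq:OffDiagonal}
Ix^j\subseteq[\Lambda,\Lambda]\qquad(j\ne0).
\end{equation}

\subsection{Canonical subspaces}
The first case in the next proof is an argument of Bagi\'nski and Caranti \cite[Proposition 1.4]{BC88}.

\begin{lem}\label{lem:Abelianization}
We have $\tilde R+\Gamma=R+\Gamma$.
\end{lem}

\begin{proof}
Both sides have the same dimension, so it suffices to show that the image of $B$ in $\F[G/G']$ lies in $\F[A/G']$. Put $U=G'/\Phi(G')$, written additively. We identify the $\F[G/G']$-bimodule $\Gamma/\Gamma^2$ with $\F[G/G']\otimes U$ by \eqref{eq:Gamma}.

Suppose that $G$ acts non-trivially on $U$, so that the kernel of the action is $A$. The commutator of $f=\sum f_gg$ with $1\otimes z$ is $\sum f_g\,g\otimes(z-z^g)$. So only elements of $\F[A/G']$ commute with all of $\Gamma/\Gamma^2$. The elements of $B$ do so, because they centralize $H'$.

Now suppose that the action is trivial. Then the Lie commutator induces a bracket on $\F[G/G']$ with values in $\Gamma/\Gamma^2$, given by $\{g,h\}=gh\otimes[g,h]$. Define $\nabla$ linearly by $\nabla g=g\otimes[g,x]$. For $g\in Ax^i$ and $h\in Ax^j$ we have $[g,h]=j[g,x]-i[h,x]$ in $U$. Hence $\{f_1,f_2\}=\theta(f_2)\nabla f_1-\theta(f_1)\nabla f_2$, and so
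\begin{equation}\label{eq:Bracket}
\theta(b_2)\nabla b_1=\theta(b_1)\nabla b_2\qquad(b_1,b_2\in B).
\end{equation}
The map $\lambda=(\eps\theta,(\eps\otimes1)\nabla)$ induces a surjection $\Delta(G)/\Delta(G)^2\to\F\oplus(\F\otimes U)$. The elements $b-1$ with $b\in B$ span a hyperplane of the source. So $\lambda(B)$ spans a subspace of dimension at least $\dim U\ge2$. If $\eps\theta(b)\ne0$ for some $b\in B$, then \eqref{eq:Bracket} shows that $\lambda(b)$ alone spans this subspace, which is impossible.

Therefore there are $b_1,b_2\in B$ such that $\nabla b_1$ and $\nabla b_2$ are independent modulo the radical. They are then part of a basis of the free module $\Gamma/\Gamma^2$. Now \eqref{eq:Bracket} gives $\theta(b_1)=0$, and then $\theta(b)=0$ in $\F[G/G']$ for every $b\in B$.
\end{proof}

Set $\fb=I\cap\fk_A$ and $\fn=\fb\Lambda$. The ideal $\fn$ of $\Lambda$ contains $\Delta(\Omega(G'))\Lambda$.

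\begin{lem}\label{lem:Canonical}
We have $\fn=\{f\in\Gamma\mid(uf)^p\in[\Lambda,\Lambda]\text{ for all }u\in\Lambda\}$. In particular $B$ defines the same ideal, and $\fn$ is homogeneous for both gradings.
\end{lem}

\begin{proof}
For $f\in\Gamma$ with component $f_0$ of degree zero, \eqref{eq:OffDiagonal} gives $f^p\equiv f_0^p$ modulo $[\Lambda,\Lambda]$. This proves the inclusion from left to right. Conversely, let $f=\sum_{j=0}^{p-1}f_jx^j$ belong to the right-hand side. Taking $u=ax^{-j}$ gives $\tr((a\,\sigma^{-j}(f_j))^p)=0$ for all $a\in A$. So $f_j\in\fb$ by \eqref{eq:Trace}.
\end{proof}

\subsection{Comparison of the gradings}

\begin{lem}\label{lem:Inner}
Let $j\ne0$, and let $D$ be a derivation of $\Lambda$ that raises degrees by $j$. Then there is $h\in\Lambda$ with $(D-\ad h)(\Lambda)\subseteq\fn$.
\end{lem}

\begin{proof}
Put $E=\Omega(G')$ and $Z=\Z(G)$. Then $|E|=p^r$ with $r\ge2$. The map $g\mapsto D(g)g^{-1}$ is a $1$-cocycle of $G$ with values in the conjugation module $\F[Ax^j]$. It suffices to show that it becomes a coboundary in $\F[Ax^j/E]$. The first module is a direct sum of permutation modules $\F[gG']$ with $g\notin A$. So we must show that each map
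\[
H^1(G,\F[gG'])\to H^1(G,\F[gG'/E])
\]
is zero.

The stabilizer of $g$ is $C=\langle g\rangle Z$. By Lemma~\ref{lem:Structure}, the stabilizer of $gE$ is $C_1=\langle g\rangle A_1$, where $A_1/Z=\Omega(A/Z)$. Under Shapiro's isomorphism our map is the corestriction $H^1(C,\F)\to H^1(C_1,\F)$, which is dual to the transfer $C_1\to C$; see \cite[III.9]{Bro82}. We show that the values of this transfer are $p$th powers in the abelian group $C$.

A transversal $T$ of $Z$ in $A_1$ is a transversal of $C$ in $C_1$, and $t\mapsto[g,t]$ is a bijection $T\to E$. The transfer of $a\in A_1$ is $a^{p^r}$, a $p$th power in $Z$ since $a^p\in Z$ and $r\ge2$. To transfer $g$, consider its orbits on the cosets $tC$. An orbit of length $p$ contributes $t^{-1}g^pt=g^p$. The fixed cosets are those with $[g,t]\in E\cap Z$, and they contribute $g[g,t]$. So the transfer of $g$ is $g^{p^r}\prod_{e\in E\cap Z}e$. The last product is trivial for odd $p$. For $p=2$ it is trivial too, since then $E\le Z$ and $|E|\ge4$.
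\end{proof}

The next lemma is an infinitesimal form of the known principle that gradings depend only on outer automorphisms.

\begin{lem}\label{lem:Eigenspaces}
Let $D$ and $\tilde D=D+\ad h$ be derivations of a finite-dimensional algebra $L$ with $L/\rad L=\F$. After a finite extension of $\F$, there is a unit $v$ such that their generalized eigenspaces satisfy $\tilde L_\mu=vL_\mu v^{-1}$ for all $\mu$.
\end{lem}

\begin{proof}
Define $P(f)=D(f)+hf$. Enlarge $\F$ so that it contains the eigenvalues of $D$, $\tilde D$ and $P$. Let $M_\lambda$ be the generalized eigenspaces of $P$. The identities
\[
P(f_1f_2)=P(f_1)f_2+f_1D(f_2)=\tilde D(f_1)f_2+f_1P(f_2)
\]
show that $M_\lambda L_\mu$ and $\tilde L_\mu M_\lambda$ lie in $M_{\lambda+\mu}$. As $L$ is local, some $M_\lambda$ contains a unit $v$. Since $L$ is the direct sum of the $vL_\mu$, and also of the $\tilde L_\mu v$, we get $vL_\mu=M_{\lambda+\mu}=\tilde L_\mu v$.
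\end{proof}

\begin{prop}\label{prop:Gradings}
After enlarging $\F$, conjugating $H$ by a unit and replacing $x$ by a power prime to $p$, we have
\[
\tilde Ry^j+\fn=Rx^j+\fn\qquad\text{for all }j.
\]
\end{prop}

\begin{proof}
Write $\tilde\theta=\sum_jD_j$, where $D_j$ raises degrees by $j$. Each $D_j$ is a derivation, and it preserves $\fn$ by Lemma~\ref{lem:Canonical}. By Lemma~\ref{lem:Inner}, the derivations $\tilde\theta$ and $D_0$ of $\Lambda/\fn$ differ by an inner derivation. We determine the generalized eigenspaces of $D_0$.

Lemma~\ref{lem:Abelianization} gives $\tilde\theta(R)\subseteq\Gamma$, so $D_0(R)\subseteq I\subseteq\Delta(A)$. Write $D_0(x)=fx$ with $f\in R$. Applying $D_0$ to $xr=\sigma(r)x$ shows that $D_0$ commutes with $\sigma$ on $R$. The image of $I$ in $Q=\Delta(A)/\Delta(A)^2$ is $(\sigma-1)Q$. Hence $D_0^p(Q)\subseteq(\sigma-1)^pQ=0$. By the Leibniz rule, $D_0$ is nilpotent on every quotient $\Delta(A)^k/\Delta(A)^{k+1}$. For $r\in R$ and $0\le j<p$ we have
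\[
D_0(rx^j)=\bigl(D_0(r)+(f+\sigma(f)+\dotsb+\sigma^{j-1}(f))r\bigr)x^j.
\]
So the only eigenvalue of $D_0$ on $Rx^j$ is $jc$, where $c=\eps(f)$.

Now apply Lemma~\ref{lem:Eigenspaces} to $\Lambda/\fn$. As $\tilde\theta$ has the eigenvalue $1$ there, $c\in\F_p^\times$. Replacing $x$ by a suitable power makes $c=1$. Lifting the unit $v$ to $\Lambda$ and conjugating $H$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NonCyclic}]
Assume the conclusion of Proposition~\ref{prop:Gradings}, and note that it is symmetric in $G$ and $H$. Let $\pi\colon\tilde R\to R$ take the component of degree zero. All other components of an element of $\tilde R$ lie in $\fn$. Likewise $y=ex+y_1$, where $e\in V(R)$ and $y_1\in\fn$ has no component of degree one. The following congruences hold modulo $\fb^2$ for $f,f_1,f_2\in\tilde R$:
\begin{align}
\pi(f_1f_2)&\equiv\pi(f_1)\pi(f_2),\label{eq:Mult}\\
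\pi(\tau(f))&\equiv\sigma(\pi(f)),\label{eq:Equiv}\\
\pi(y^p)&\equiv e\,\sigma(e)\dotsm\sigma^{p-1}(e)\,x^p.\label{eq:Power}
\end{align}
The first is clear. For the second, compare the components of degree one in $yf=\tau(f)y$ and cancel $e$. For the third, expand $(ex+y_1)^p$; the terms with exactly one factor $y_1$ have no component of degree zero.

Thus $\pi(\tilde R)+\fb^2$ is a $\sigma$-stable subalgebra of $R$, and together with $I$ it spans $R$. The image $Q_0$ of its radical in $Q=\Delta(A)/\Delta(A)^2$ is $\sigma$-stable and satisfies $Q_0+(\sigma-1)Q=Q$. As $\sigma-1$ is nilpotent, $Q_0=Q$. Hence $\pi(\tilde R)+\fb^2=R$.

Next we show that $\pi(\fk_B)\subseteq\fk_A$. Let $f\in\fk_B$ and $a\in A$. By the previous paragraph and \eqref{eq:Mult}, there is $f_1\in\fk_B$ with $a\pi(f)\equiv\pi(f_1)$ modulo $\fb^2$. Elements of $\fb$ have $p$th power zero, and $\pi(f_1)\equiv f_1$ modulo $[\Lambda,\Lambda]$ by \eqref{eq:OffDiagonal}. Therefore
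\[
\tr((a\pi(f))^p)=\tr(\pi(f_1)^p)=\tr(f_1^p)=0,
\]
and $\pi(f)\in\fk_A$ by \eqref{eq:Trace}.

Let a group $K$ of order $p$ act through $\sigma$ on $A$ and through $\tau$ on $B$. Since $\fb\subseteq\fk_A$, the map $\pi$ induces a surjective morphism of marked algebras $S_B\to S_A$. By \eqref{eq:Power} it sends $y^p$ into $x^pN(V(S_A))$. Exchanging $G$ and $H$ gives such a morphism in the other direction. By Proposition~\ref{prop:Class} there are a $K$-isomorphism $\iota\colon B\to A$ and $a\in A$ with $\iota(y^p)=N(a)x^p=(ax)^p$. Then $\iota$ extends by $y\mapsto ax$ to an isomorphism $H\to G$.
\end{proof}

\section{Dihedral central quotient}\label{sec:Cyclic}

In this section $p=2$, the group $G$ has an abelian subgroup $A$ of index $2$, and $G'$ is cyclic of order $2^\ell\ge4$. We assume $\Lambda=\F G=\F H$. Then $H$ has the same properties, and a tilde marks the objects attached to $H$.

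\subsection{Presentations of groups}
Put $Z=\Z(G)$. By Lemma~\ref{lem:Structure}, $A/Z$ is cyclic. Choose $x\in G\smallsetminus A$ and $s\in A$ with $A=\langle s\rangle Z$, and set
\[
y=x^{-1}s,\qquad u=x^2,\qquad v=y^2,\qquad z=[y,x],\qquad w=z^{2^{\ell-1}}.
\]
Then $G'=\langle z\rangle$, the elements $u,v,w$ lie in $Z$, and $s^2=uvz^{-1}$. A comparison of orders shows that $G$ is the group
\[
G(Z,w,u,v)=\langle\,Z,x,y\mid Z\text{ central},\ x^2=u,\ y^2=v,\ [y,x]^{2^{\ell-1}}=w\,\rangle.
\]
In particular $G/Z$ is dihedral of order $2^{\ell+1}$. Up to isomorphism we may exchange $u$ and $v$, and multiply either of them by a square in $Z$.

Let $X=Z/Z^2$, and let $X_j$ be the image of $\Omega_j(Z)$ in $X$. Define $k\ge1$ by $w\in Z^{2^{k-1}}\smallsetminus Z^{2^k}$. Let $Y$ be the image in $X$ of the subgroup $\{c\in Z\mid c^{2^{k-1}}\in\langle w\rangle\}$. Then $X_{k-1}<Y\le X_k$. Finally let $\kappa\colon\F_2^2\to X$ send the standard basis $e_1,e_2$ to the classes of $u,v$.

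Call a basis of $X$ \emph{adapted} if it contains a basis of each $X_j$. If its members in $X_j\smallsetminus X_{j-1}$ are lifted to $\Omega_j(Z)$, then $Z$ is the direct product of the cyclic groups generated by the lifts, and these have order $2^j$. Indeed, the lifts generate $Z$, and the orders match.

\subsection{General group bases}
Put $R=\F A$ and $R_0=R\cap\Z(\Lambda)$. As in \cite{MS25}, we use the class sum $t=xy+yx=s(1+z)$. It generates the ideal $\Gamma$, and the annihilator of $t^i$ is $\Gamma^{2^\ell-i}$. The class sums outside $A$ span $J=t^{2^\ell-1}Rx$. Thus
\[
\Z(\Lambda)=R_0\oplus J,\qquad J\subseteq\Gamma\cap[\Lambda,\Lambda],\qquad\Gamma J=0.
\]
From $x^2=u$, $y^2=v$ and $yx=s+t$ we obtain $\Lambda=R_0+R_0x+R_0y+R_0s$, as well as $s^2=ts+uv$, $xs+sx=tx$ and $ys+sy=ty$. Hence, for coefficients in $R_0$,
\begin{equation}\label{eq:Square}
(\gamma+\alpha x+\beta y+\delta s)^2=\gamma^2+\alpha^2u+\beta^2v+\delta^2uv+\alpha\beta t+\delta t(\alpha x+\beta y+\delta s).
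\end{equation}
Write the generators of $H$ in this form:
\[
\tilde x=\gamma_1+\alpha_1x+\beta_1y+\delta_1s,\qquad\tilde y=\gamma_2+\alpha_2x+\beta_2y+\delta_2s.
\]
As $\tilde x^2$ is central, \eqref{eq:Square} shows that $\delta_1t\tilde x$ commutes with $\tilde y$. That is, $\delta_1t\tilde t=0$. Since $\tilde t$ generates $\Gamma$, we get $\delta_1\in\Gamma^{2^\ell-2}\subseteq\Gamma^2$, and so $\delta_1^2=0$. The same holds for $\delta_2$. It follows that
\begin{equation}\label{eq:Det}
\tilde t\equiv Dt\mod\Gamma^2,\qquad D=\alpha_1\beta_2+\alpha_2\beta_1,
\end{equation}
and $D$ is a unit. Moreover $\delta_it(\alpha_ix+\beta_iy)\in J$, so
\begin{equation}\label{eq:UV}
\tilde u\equiv\gamma_1^2+\alpha_1^2u+\beta_1^2v,\qquad\tilde v\equiv\gamma_2^2+\alpha_2^2u+\beta_2^2v\mod\Z(\Lambda)\cap[\Lambda,\Lambda].
\end{equation}

\begin{lem}\label{lem:Linear}
We have $\tilde k=k$ and $H\cong G(Z,w,u_1,v_1)$, where $u_1,v_1$ span the same subspace of $X$ as $u,v$. If $\eps(\alpha_1+\beta_1)=\eps(\alpha_2+\beta_2)$, then $G\cong H$.
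\end{lem}

\begin{proof}
Let $\pr\colon\Lambda\to\F Z$ discard the coefficients outside $Z$. On $\Z(\Lambda)$ it is an algebra homomorphism with kernel $\Z(\Lambda)\cap[\Lambda,\Lambda]$, so it restricts to an isomorphism $\varphi\colon\F\tilde Z\to\F Z$. The map $\pr$ is $\F Z$-linear and $(1+\tilde w)\Lambda=\Gamma^{2^{\ell-1}}=(1+w)\Lambda$. Together with the symmetric argument, this shows that $\varphi$ maps $(1+\tilde w)\F\tilde Z$ onto $(1+w)\F Z$.

The number $k-1$ is the largest $j$ for which $1+w$ lies in the ideal generated by the $2^j$th powers of elements of $\Delta(Z)$. So $\tilde k=k$. Identify $\F\otimes X$ with $\Delta(Z)/\Delta(Z)^2$. Then $\F\otimes X_j$ and $\F\otimes Y$ are the images of the ideals
\[
\{f\mid f^{2^j}=0\}\qquad\text{and}\qquad\{f\mid f^{2^{k-1}}\in(1+w)\F Z\}.
\]
So $\varphi$ induces an isomorphism $\psi\colon\F\otimes\tilde X\to\F\otimes X$ respecting these subspaces. By \eqref{eq:UV} and \eqref{eq:Det},
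\[
\psi\tilde\kappa=\kappa M,\qquad M=\begin{pmatrix}\eps(\alpha_1)^2&\eps(\alpha_2)^2\\ \eps(\beta_1)^2&\eps(\beta_2)^2\end{pmatrix}\in\operatorname{GL}_2(\F).
\]

The data $(X,X_j,Y,\kappa)$ form a representation of a finite quiver over $\F_2$. By the Noether--Deuring theorem \cite[(19.25)]{Lam01}, there is a pair $(\psi_0,M_0)$ over $\F_2$ with the same properties as $(\psi,M)$. If $\eps(\alpha_1+\beta_1)=\eps(\alpha_2+\beta_2)$, then $M$ preserves the line through $e_1+e_2$. Adding this line to the data, we can then arrange that $M_0$ permutes $e_1$ and $e_2$.

It remains to lift $\psi_0$ to an isomorphism $\tilde Z\to Z$ with $\tilde w\mapsto w$. Choose $\tilde c\in\tilde Z$ with $\tilde c^{2^{k-1}}=\tilde w$, and include it among the lifts of an adapted basis of $\tilde X$. The image of this basis under $\psi_0$ is adapted. The image of the class of $\tilde c$ lies in $Y\smallsetminus X_{k-1}$, so it has a lift $c$ with $c^{2^{k-1}}=w$. Lifting the remaining members gives the isomorphism.
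\end{proof}

\begin{lem}\label{lem:SquareCase}
If $w$ is a square in $Z$, then $G\cong H$.
\end{lem}

\begin{proof}
As $J^2=0$, the squares of central elements of $\Lambda$ lie in $R_0$. This applies to $\tilde t^2$, and also to $\tilde w$ because $\tilde k=k\ge2$. Since $\tilde tJ=0$, we even have $\tilde t^2\Z(\Lambda)\subseteq R_0$. In particular
\[
\tilde z+\tilde z^{-1}=\tilde t^2(\tilde u\tilde v)^{-1}\in R_0.
\]
Every $\tilde z^i+\tilde z^{-i}$ is a polynomial in this element. Hence the sum of the elements of $H'$,
\[
\Sigma=1+\tilde w+\sum_{0<i<2^{\ell-1}}(\tilde z^i+\tilde z^{-i}),
\]
lies in $R_0$. As $\Sigma J=0$, we get $\Sigma\Z(\Lambda)\subseteq R_0$.

On the other hand, \eqref{eq:Det} and $\Gamma^{2^\ell}=0$ give
\[
\Sigma=(1+\tilde z)^{2^\ell-1}=\tilde t^{2^\ell-1}\tilde s^{1-2^\ell}=D^{2^\ell-1}\tilde s^{-2^\ell}\cdot t^{2^\ell-1}\tilde s.
\]
The factor $D^{2^\ell-1}\tilde s^{-2^\ell}$ is a central unit, so $t^{2^\ell-1}\tilde s\in R_0$. Thus the component of $\tilde s=\tilde x\tilde y$ in $Rx$ is annihilated by $t^{2^\ell-1}$ and has augmentation zero. With $\lambda_i=\eps(\alpha_i+\beta_i)$, this augmentation equals $\lambda_1(1+\lambda_2)+\lambda_2(1+\lambda_1)=\lambda_1+\lambda_2$. Now Lemma~\ref{lem:Linear} applies.
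\end{proof}

\begin{lem}\label{lem:Split}
If $w$ is not a square in $Z$, then $G\cong G_0\times C$ and $H\cong H_0\times C$, where $C$ is abelian and $G_0$, $H_0$ are two-generated with non-abelian dihedral central quotient.
\end{lem}

\begin{proof}
Write $H\cong G(Z,w,u_1,v_1)$ as in Lemma~\ref{lem:Linear}. The class of $w$ is a non-zero element of $X_1$. So $X$ has an adapted basis that contains this class and a basis of the span of $w,u,v$. Lifting it gives $Z=Z_0\times C$, where $w\in Z_0$ and $Z_0$ maps onto that span. After multiplication by squares, $u,v,u_1,v_1$ lie in $Z_0$. Then $Z_0=\langle w,u,v\rangle=\langle w,u_1,v_1\rangle$. The groups $G_0=G(Z_0,w,u,v)$ and $H_0=G(Z_0,w,u_1,v_1)$ are therefore generated by $x$ and $y$, and the presentations give the direct decompositions.
\end{proof}

We can now assemble the cases, which are listed in Table~\ref{tbl:Summary}.

\begin{table}[htbp]
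\centering
\begin{tabular}{ll}
\toprule
Derived subgroup & Method\\
\midrule
trivial & Deskins' theorem\\
of order $p$ & Drensky's theorem\\
non-cyclic & Theorem~\ref{thm:NonCyclic}\\
cyclic of order at least $4$, $w\in Z^2$ & Lemma~\ref{lem:SquareCase}\\
cyclic of order at least $4$, $w\notin Z^2$ & Lemma~\ref{lem:Split} and \cite{MS25}\\
\bottomrule\\
\end{tabular}
\caption{How $G$ is identified. The last two rows occur only for $p=2$.}
\label{tbl:Summary}
\end{table}

\begin{proof}[Proof of Theorem~\ref{main:A}]
We recall \cite[Theorem A]{MS25}. Let $G_0$ be a two-generated finite $2$-group with non-abelian dihedral central quotient, and let $\F$ be a field of characteristic $2$. Then a finite $2$-group $H_0$ satisfies $\F G_0\cong\F H_0$ and $G_0\not\cong H_0$ if and only if the two groups are $G_1(n,m,\ell)$ and $G_2(n,m,\ell)$ for some $n>m>\ell\ge2$.

The listed pairs thus have isomorphic group algebras. They are non-isomorphic by the Krull--Schmidt theorem for finite groups.

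Conversely, let $\F G\cong\F H$ and $G\not\cong H$. We may assume that $\F$ is finite. Abelian groups \cite{Des56} and groups whose center has index $p^2$ \cite{Dre89} are determined by their group algebras over every field of characteristic $p$. By Lemma~\ref{lem:Structure}, this excludes $|G'|\le p$. By Theorem~\ref{thm:NonCyclic}, $G'$ is cyclic, and so $p=2$ by Lemma~\ref{lem:Structure}. Lemmas~\ref{lem:SquareCase} and~\ref{lem:Split} give $G\cong G_0\times C$ and $H\cong H_0\times C$ as described there. We have $G_0\not\cong H_0$, and $\F G_0\cong\F H_0$ by Lemma~\ref{lem:Cancel}. The theorem recalled above identifies $G_0$ and $H_0$.
\end{proof}

\begin{rmk}
The assumption that $G'$ is not cyclic enters Section~\ref{sec:NonCyclic} only through Lemmas~\ref{lem:Abelianization} and~\ref{lem:Inner}. The isomorphism of \cite{MS25} replaces $y$ by $1+x+y$, which sends $xy$ to $x+x^2+xy$ and so violates the conclusion of Lemma~\ref{lem:Abelianization}. For odd $p$, a cyclic derived subgroup of order greater than $p$ is incompatible with an abelian maximal subgroup. This is why the exceptions in Theorem~\ref{main:A} have no counterpart for odd primes.
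\end{rmk}

\end{document}
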